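\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Minimal polynomials on several intervals]
{A short proof of the asymptotic representation of minimal polynomials on several intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Peherstorfer's asymptotic formulas for weighted minimal
polynomials on a union of intervals, both on the intervals and in their complement.
The weight need only be H\"older continuous.
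\end{abstract}

\maketitle

\section{Introduction}

Fix real numbers $a_1<\dots<a_{2l}$ and put
\[
 E_k=[a_{2k-1},a_{2k}],\qquad E=\bigcup_{k=1}^{l}E_k,\qquad
 G_j=(a_{2j},a_{2j+1}),\qquad G=\bigcup_{j=1}^{l-1}G_j ,
\]
so that $I=[a_1,a_{2l}]$ is the union of $E$ and the gaps $G_j$. Given a positive weight
$W\in C(E)$, let $\hat M_n$ be the monic polynomial of degree $n$ for which
$\max_E|\hat M_n/W|$ is least, and let $E_{n,\infty}(W)$ be this least value. We study the
normalized minimal polynomial $M_n=\hat M_n/E_{n,\infty}(W)$.

For $E=[-1,1]$ and $W\equiv1$ one has $2M_n=\phi^n+\phi^{-n}$, where
$\phi(z)=z+\sqrt{z^2-1}$. Kro\'o and Peherstorfer \cite{KP} obtained an asymptotic version
of this identity for smooth weights on one interval. On several intervals, Widom
\cite{Wid} determined the asymptotics of the minimum deviation, extending Achieser's work
on two intervals, and conjectured a formula for $M_n$ outside $E$. Peherstorfer \cite{Peh}
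proved this formula for $W\in C^{1+\alpha}(E)$, together with a representation which is
uniform on $E$ itself. Christiansen, Simon and Zinchenko \cite{CSZ1} later gave another
proof of the formula outside $E$ for $W\equiv1$. Local scaling limits on $E$, again for
$W\equiv1$, are studied in \cite{Lub,BE}. We know of no proof of the representation on $E$
for several intervals other than that of \cite{Peh}. Here we derive both formulas from a
single Cauchy integral.

The statement requires some notation. Let $g(z,c)$ be the Green's function and
$\omega(z,B)$ the harmonic measure of $\Omega=\Cb\setminus E$, and write
$\omega_k(z)=\omega(z,E_k)$. For $c\in G\cup\{\infty\}$ let $\phi(z;c)$ be the complex
Green's function, so that $\log|\phi(z;c)|=g(z,c)$. If $c$ is an endpoint of a gap, put
$\phi(z;c)\equiv1$. Let $\cW$ be the multi-valued analytic function in $\Omega$ for which
$\log|\cW|$ solves the Dirichlet problem with boundary values $\log W$. On
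$\Cb\setminus I$ we always use the branches that are positive on $(a_{2l},\infty)$, and
the superscripts $\pm$ denote boundary values from the upper and lower half-plane.
Finally, let
\[
 \lambda_k=\frac1{2\pi}\oint_E\log W(\xi)\,\frac{\partial\omega_k}{\partial n_\xi}\,|d\xi| ,
\]
where both sides of $E$ are traversed and the normal points into $\Omega$. The system
\begin{equation}\label{system}
 \sum_{j=1}^{l-1}\omega_k(c_{j,n})\equiv n\,\omega_k(\infty)+\lambda_k \pmod 1,
 \qquad k=1,\dots,l-1,
\end{equation}
has a solution with $c_{j,n}\in\overline{G_j}$, and the solution is unique once the two
endpoints of each gap are identified. This is due to Widom \cite[Theorem 5.4]{Wid} and is
reproved in Lemma \ref{inversion}.

\begin{thm}\label{main}
Let $W\in C^{\alpha}(E)$, $\alpha>0$, be positive. Suppose that, as $n\to\infty$ through
an infinite set $\mathbb M\subset\mathbb N$, the solutions of \eqref{system} satisfy
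$c_{j,n}\to c_j\in G_j$ for $j=1,\dots,l-1$. Put
\[
 \psi_n(z)=\frac{\phi(z;\infty)^n\,\cW(z)}{\prod_{j=1}^{l-1}\phi(z;c_j)} .
\]
Then for $n\in\mathbb M$, uniformly on $E$,
\begin{equation}\label{onE}
 2M_n(x)=\psi_n^+(x)+\psi_n^-(x)+o(1),
\end{equation}
and, uniformly on compact subsets of $\Omega$,
\begin{equation}\label{offE}
 \frac{2M_n(z)}{\phi(z;\infty)^n}=\frac{\cW(z)}{\prod_{j=1}^{l-1}\phi(z;c_j)}+o(1),
\end{equation}
the two sides being continued across the gaps along the same paths.
\end{thm}

\begin{remark}
In \cite{Peh} the system is written modulo $2$, with a further term
$\sigma_{k,n}\in\{0,1\}$ on the right. Every solution of that system solves
\eqref{system}. Thus Theorem \ref{main} contains \cite[Theorem 1.1]{Peh}, and weakens its
hypothesis from $C^{1+\alpha}$ to $C^\alpha$.
\end{remark}

The proof also yields Widom's formula for the minimum deviation and Peherstorfer's
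description of the zeros.

\begin{cor}\label{zeros}
Under the hypotheses of Theorem \ref{main}, for $n\in\mathbb M$:

a) $E_{n,\infty}(W)/\operatorname{cap}(E)^n\to
2\,\cW(\infty)^{-1}\prod_{j=1}^{l-1}\phi(\infty;c_j)$.

b) For large $n$ the polynomial $M_n$ has exactly one zero in $G_j$, and this zero tends
to $c_j$. The number of its zeros in $E_k$ is
\begin{equation}\label{nu}
 \nu_{k,n}=n\,\omega_k(\infty)+\lambda_k-\sum_{j=1}^{l-1}\omega_k(c_{j,n}).
\end{equation}
\end{cor}

Peherstorfer conjectured that his theorem persists when some of the $c_j$ are endpoints of
gaps. This is true except near the endpoints of those gaps.

\begin{thm}\label{edge}
In Theorem \ref{main} allow $c_j\in\overline{G_j}$, and let $A$ be the set of endpoints of
the gaps $G_j$ with $c_j\notin G_j$. Then \eqref{offE} remains valid, and \eqref{onE}
holds uniformly on compact subsets of $E\setminus A$. It need not hold uniformly on $E$,
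even for $l=2$ and $W\equiv1$.
\end{thm}

For $W\equiv1$ the assertion about \eqref{offE} is contained in \cite{CSZ1}, and a finer
picture of the behavior at an endpoint is given in \cite{BE}.

Let us describe the method. The proof in \cite{Peh} first treats polynomial weights, by
means of Abel's theorem and Jacobi inversion on a hyperelliptic surface. It then passes to
$W$ by an approximation with prescribed periods and a bound $O(n)$ for a strong unicity
constant. The loss of this factor $n$ is the reason for assuming $W\in C^{1+\alpha}$. We
use none of these tools and never change the weight. Instead we take a polynomial $\rho$
slightly \emph{below} $W$ and form
\[
 \Psi=M_n+\sqrt{M_n^2-\rho^2}
\]
from the minimal polynomial for $W$ itself. By the alternation theorem all branch points
of $\Psi$ are real. The modulus of $\Psi$ is close to $W$ on $E$, and its argument is
close to a step function on the gaps. These are the data of a mixed boundary value problem
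for $\log\Psi$, and the Cauchy formula for that problem gives the theorem.

Several ingredients are borrowed. When $\rho$ is the weight itself, the function $\Psi$
and the bands in Section \ref{proof} are standard; see \cite{SY,CSZ1} and
\cite[Section 2]{CSZ2}. So is the estimate of the bands by comparison with $I$; see
\cite{CSZ1,BE}. Approximating the weight by polynomials goes back to Bernstein. The
integral formula in Lemma \ref{cauchy} is that of Keldysh and Sedov \cite{Mus}, and a
special case of it occurs in \cite{Peh}. The sign argument in the same lemma is of a kind
familiar from Markov's moment problem \cite{KN}. What appears to be new is to apply these
devices with a minorant of the weight, so that no two extremal problems have to be
compared.

\section{A mixed boundary value problem}

We first recall the classical boundary behavior of $\phi$ and $\cW$; see \cite{GM,Wid}.
Logarithms and arguments are taken continuous in the upper half-plane, with argument $0$
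on $(a_{2l},\infty)$. By Privalov's theorem, a harmonic function with H\"older continuous
values on an analytic boundary arc has a conjugate which is continuous up to the arc. Near
$a_i$ we apply this in the variable $\sqrt{z-a_i}$. Hence $\log\cW$ and $\log\phi(\cdot;c)$
extend continuously to $\R$, apart from the logarithmic singularity at $c$. By symmetry,
their imaginary parts are locally constant on $\R\setminus(E\cup\{c\})$. The
Cauchy--Riemann equations and Green's formula give, for $c\in G$,
\begin{equation}\label{argphi}
 \arg\phi^+(x;c)=\pi\,\omega(c,E\cap[x,a_{2l}])-\pi\one_{x<c},
\end{equation}
and the same without the last term for $c=\infty$. They also show that $\arg\cW^+$
increases by $\pi\lambda_k$ as $E_k$ is traversed from right to left. Note that
$\sum_{k=1}^l\omega_k=1$ and $\sum_{k=1}^l\lambda_k=0$.

It is convenient to work with $c_{j,n}$ in place of $c_j$, that is, with
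\[
 \tilde\psi_n(z)=\frac{\phi(z;\infty)^n\,\cW(z)}{\prod_{j=1}^{l-1}\phi(z;c_{j,n})} .
\]
Along $E_k$ the argument of $\tilde\psi_n^+$ increases by $\pi\nu_{k,n}$, with $\nu_{k,n}$
as in \eqref{nu}. (If some $c_{j,n}$ is an endpoint, this holds modulo $\pi$.) By
\eqref{system} the numbers $\nu_{1,n},\dots,\nu_{l-1,n}$ are integers, and hence so is
$\nu_{l,n}$. Therefore
\begin{equation}\label{argpsi}
 \arg\tilde\psi_n^+(t)=\pi\,(\text{an integer constant})+\pi\one_{t<c_{j,n}}
 \qquad\text{on }G_j .
\end{equation}
This is all that we need from \eqref{system}.

Put $H(z)=\prod_{i=1}^{2l}(z-a_i)$ and $d\mu(t)=|H(t)|^{-1/2}dt$ on $I$.

\begin{lemma}\label{cauchy}
Let $h$ be analytic in $\Cb\setminus I$ with $h(\bar z)=\overline{h(z)}$. Suppose that $h$
is continuous up to each side of $I$, except for logarithmic singularities at finitely
many points of $G$. Put
\[
 b=\Re h^+\ \text{ on }E,\qquad b=\Im h^+\ \text{ on }G .
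\]

a) For $z\in\C\setminus I$,
\[
 |h(z)|\le\frac{|H(z)|^{1/2}}{\pi}\int_I\frac{|b(t)|}{|t-z|}\,d\mu(t).
\]

b) If $N$ is a real step function on $G$ which does not change sign within any gap, then,
with $C$ depending only on $E$,
\[
 \int_G|N|\,d\mu\le C\max_E|b|+C\int_G|b-N|\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $F=h/\sqrt H$, where $\sqrt H\sim z^l$ at infinity. The boundary values of $\sqrt H$
are imaginary on $E$ and real on $G$. Hence $\Im F^+dt=\varepsilon b\,d\mu$, where
$\varepsilon=\pm1$ is constant on each $E_k$ and each $G_j$. Also $F=O(z^{-l})$ at
infinity, $F^+-F^-=2i\Im F^+$, and the singularities of $F$ are of order at most $1/2$.
Shrinking a contour onto $I$, we obtain
\[
 F(z)=\frac1\pi\int_I\frac{\varepsilon b}{t-z}\,d\mu(t),\qquad
 \int_I q\,\varepsilon b\,d\mu=0\quad\text{for all polynomials $q$ with }\deg q\le l-2 .
\]
The first formula gives a). For b) we may assume $l\ge2$. Take $q=\pm\prod(t-e_k)$, where
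$e_k$ runs through the midpoints of some of the intervals $E_2,\dots,E_{l-1}$. Such a $q$
can be given any prescribed signs on the gaps, and we choose it so that
$q\varepsilon N\ge0$ on $G$. The second formula gives
\[
 \int_G|q|\,|N|\,d\mu=\int_Gq\,\varepsilon\,(N-b)\,d\mu-\int_Eq\,\varepsilon b\,d\mu .
\]
Since $|q|\ge1/C$ on $G$ and $|q|\le C$ on $I$, this proves b).
\end{proof}

We shall apply b) to functions which on each gap have the form
\begin{equation}\label{step}
 N(t)=\pi\,(m+\one_{t<c'}-\one_{t<c}),\qquad m\in\mathbb Z,\quad c,c'\in\overline{G_j}.
\end{equation}
The values of such a function lie among two consecutive multiples of $\pi$, so it does not
change sign on the gap.

\begin{lemma}\label{inversion}
Turn each $\overline{G_j}$ into a circle by identifying its endpoints. Then
$(c_1,\dots,c_{l-1})\mapsto\bigl(\sum_j\omega_k(c_j)\bigr)_{k=1}^{l-1}$ is a homeomorphism
of the product of these circles onto $(\R/\mathbb Z)^{l-1}$.
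\end{lemma}

\begin{proof}
The map is well defined and continuous, because $\omega_k$ is $0$ or $1$ at the endpoints.
Suppose that $(c_j)$ and $(c_j')$ have the same image, and let
$h=\sum_j\log\bigl(\phi(\cdot;c_j)/\phi(\cdot;c_j')\bigr)$. Then $b=0$ on $E$, and by
\eqref{argphi} $b$ has the form \eqref{step} on $G_j$, with $c=c_j$ and $c'=c_j'$. Lemma
\ref{cauchy} b) with $N=b$ gives $b=0$ almost everywhere. So either $c_j=c_j'$ or both are
endpoints. Finally, a continuous injection between tori of equal dimension is onto, by
invariance of domain.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We may assume that $\alpha\le1/2$ and that $n$ is large. We write $M=M_n$, and $C$ denotes
positive constants independent of $n$. From approximation theory we use three classical
facts \cite{Che}. By the alternation theorem there are points $x_0>x_1>\dots>x_n$ in $E$
with $M(x_k)=(-1)^kW(x_k)$. By Jackson's theorem a function in $C^\alpha(I)$ can be
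approximated uniformly within $O(m^{-\alpha})$ by polynomials of degree $m$. By Markov's
inequality $\max_E|P'|\le Cn^2\max_E|P|$ whenever $\deg P\le n$.

Extend $W$ linearly over the gaps. Subtracting a small constant from a Jackson
approximant, we get a real polynomial $\rho$ with
\begin{equation}\label{rho}
 \deg\rho\le n/2,\qquad 1/C\le W-Cn^{-\alpha}\le\rho<W\quad\text{on }I .
\end{equation}
For $-1\le\tau\le1$ the polynomial $M-\tau\rho$ has degree $n$ and has the sign $(-1)^k$
at $x_k$. Thus it has one zero in each interval $(x_k,x_{k-1})$ and no other zeros in
$\C$. Let $K$ be the set of all these zeros, for all $\tau\in[-1,1]$. Then $M/\rho$ maps
the compact set $K\cap(x_k,x_{k-1})$ bijectively onto $[-1,1]$. So $K$ consists of $n$
closed intervals, which we call \emph{bands}, and each band contains one zero of $M$.
Since the $x_k$ lie in $E$, each gap meets at most one band.

Outside $K$ we have $M\ne0$ and $\rho^2/M^2\notin[1,\infty)$. Using the principal square
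root, we may therefore define
\[
 \Psi=M\Bigl(1+\sqrt{1-\rho^2/M^2}\Bigr)\qquad\text{in }\C\setminus K .
\]
This function is analytic, has no zeros, and behaves like $2M$ at infinity. It is the root
of larger modulus of the equation
\begin{equation}\label{jouk}
 2M=\Psi+\rho^2/\Psi ,
\end{equation}
so that $|\Psi|\ge|\rho|$. It extends continuously to each side of $K$, where
$\Psi^+=\rho e^{i\theta}$ with $\cos\theta=M/\rho$.

\begin{lemma}\label{Psi}
a) $|\rho/\Psi|\le e^{-ng_I/2}$ in $\C\setminus I$, where $g_I$ is the Green's function of
$\Cb\setminus I$ with pole at infinity.

b) Each band has length at most $C/n$.

c) Put $f=\log(|\Psi^+|/W)$ on $E$ and $\beta=\alpha^2/5$. For $t,x\in E$,
\[
 |f(x)|\le Cn^{-\alpha/2},\qquad |f(t)-f(x)|\le Cn^{-\alpha/4}|t-x|^{\beta}.
\]
\end{lemma}

\begin{proof}
a) The function $u=\log|\Psi/\rho|$ is nonnegative and superharmonic in $\C\setminus I$,
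and $u-\frac n2\log|z|$ is bounded below near infinity. The minimum principle gives
$u\ge\frac n2g_I$.

b) On a band, $\theta$ runs monotonically through an interval of length $\pi$. Both $u$
and $g_I$ vanish there. So at interior points of the band, a) and the Cauchy--Riemann
equations give
\[
 |\theta'(x)|=\frac{\partial u}{\partial y}\ge\frac n2\,\frac{\partial g_I}{\partial y}
 =\frac{n}{2\sqrt{(x-a_1)(a_{2l}-x)}}\ge\frac n{a_{2l}-a_1}.
\]

c) On $E$ we have $|M|\le W$ and
\[
 |\Psi^+|=\max(|M|,\rho)+\sqrt{\max(M^2-\rho^2,0)} .
\]
Hence $\rho\le|\Psi^+|\le W+\sqrt{W^2-\rho^2}$, and the first bound follows from
\eqref{rho}. By Markov's inequality, the bounded functions $M$ and $\rho$ are Lipschitz on
$E$ with constant $Cn^2$. So the values of $|\Psi^+|$ at $t$ and $x$ differ by at most
$Cn|t-x|^{1/2}$. Consequently $|f(t)-f(x)|$ is bounded both by $Cn^{-\alpha/2}$ and by
$Cn|t-x|^\alpha$. The geometric mean of these bounds, with weights $1-\alpha/5$ and
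$\alpha/5$, gives the second estimate.
\end{proof}

We now apply Lemma \ref{cauchy} to
\[
 h=\log(\Psi/\tilde\psi_n).
\]
Its hypotheses hold because $\Psi/\tilde\psi_n$ is analytic and zero-free in the simply
connected domain $\Cb\setminus I$, and is positive on $(a_{2l},\infty]$. On $E$ we have
$b=f$. On $G$ we have $b=N+r$, where
\[
 N=\arg M^+-\arg\tilde\psi_n^+,\qquad r=\arg\Psi^+-\arg M^+ .
\]
By the definition of $\Psi$, we have $|r|\le\pi/2$, and $r=0$ outside $K$. Each gap meets
at most one band, so Lemma \ref{Psi} b) gives $\int_G|r|\,d\mu\le Cn^{-1/2}$.

Next, $\arg M^+(t)$ is $\pi$ times the number of zeros of $M$ to the right of $t$. Let
$z_j$ be the zero of $M$ in $G_j$ if there is one, and let $z_j=a_{2j}$ otherwise. By
\eqref{argpsi} there are integers $m_j$ with
\begin{equation}\label{N}
 N(t)=\pi\,(m_j+\one_{t<z_j}-\one_{t<c_{j,n}})\qquad\text{on }G_j .
\end{equation}
This is of the form \eqref{step}. Lemma \ref{cauchy} b) and Lemma \ref{Psi} c) therefore
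yield
\begin{equation}\label{key}
 \int_G|N|\,d\mu\le Cn^{-\alpha/2},\qquad\text{and hence}\qquad
 \int_I|b|\,d\mu\le Cn^{-\alpha/2}.
\end{equation}
So far nothing has been assumed about the position of the points $c_{j,n}$.

\begin{proof}[Proof of the representation \eqref{offE} outside $E$]
By \eqref{key} and Lemma \ref{cauchy} a), $h\to0$ locally uniformly in $\C\setminus I$,
and also near infinity by the maximum principle. By \eqref{jouk},
\[
 2M=\tilde\psi_n\,e^h\,(1+\rho^2/\Psi^2),
\]
and the last factor tends to $1$ by Lemma \ref{Psi} a). Since the Green's function depends
continuously on its pole, $\phi(\cdot;c_{j,n})\to\phi(\cdot;c_j)$ locally uniformly in
$\Cb\setminus I$. This proves \eqref{offE} on compact subsets of $\Cb\setminus I$. By the
maximum principle, $|M_n/\phi(\cdot;\infty)^n|\le\max W$ throughout $\Omega$. So Vitali's
theorem carries the convergence across the gaps.
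\end{proof}

\begin{proof}[Proof of the representation \eqref{onE} on $E$]
If $m_j\ge1$ in \eqref{N}, then $N\ge\pi$ on $(c_{j,n},a_{2j+1})$. If $m_j\le-1$, then
$N\le-\pi$ on $(a_{2j},c_{j,n})$. Since $c_{j,n}\to c_j\in G_j$, either case contradicts
\eqref{key} for large $n$. Thus $m_j=0$, and \eqref{key} gives
\begin{equation}\label{zj}
 |z_j-c_{j,n}|\le Cn^{-\alpha/2}.
\end{equation}
In particular $z_j$ is a zero of $M$, and the only band meeting $G_j$ is the one through
$z_j$. It follows that $N$ and $r$ vanish on $G_j$ outside a neighborhood of $c_j$ which
shrinks to $c_j$. So there is a fixed $\delta>0$ such that $b=0$ at all points of $G$
within distance $\delta$ of $E$.

Fix $x\in E$. Apply Lemma \ref{cauchy} a) to $h-f(x)$ at the point $z=x+iy$, use
$|t-z|\ge|t-x|$, and let $y\downarrow0$. With Lemma \ref{Psi} c) we obtain
\begin{equation}\label{last}
 |h^+(x)-f(x)|\le Cn^{-\alpha/4}\int_E\Bigl|\frac{H(x)}{H(t)}\Bigr|^{1/2}|t-x|^{\beta-1}dt
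 +\frac C\delta\int_G|b|\,d\mu .
\end{equation}
As $|H(x)|\le|H(t)|+C|t-x|$, the first integrand is at most
\[
 |t-x|^{\beta-1}+C\,|t-x|^{\beta-1/2}\,|H(t)|^{-1/2}.
\]
The integral of this is bounded uniformly in $x$. For the second summand use H\"older's
inequality, with an exponent slightly larger than $2$ on the factor $|t-x|^{\beta-1/2}$.
By \eqref{key} and the bound for $f$, we conclude that $h^+=O(n^{-\alpha/4})$ uniformly on
$E$.

On $E$ we have $\tilde\psi_n^+\tilde\psi_n^-=|\tilde\psi_n^+|^2=W^2$ and
$\rho^2=W^2+O(n^{-\alpha})$. Inserting $\Psi^+=\tilde\psi_n^+e^{h^+}$ in \eqref{jouk}, we
arrive at
\begin{equation}\label{rate}
 2M_n=\tilde\psi_n^++\tilde\psi_n^-+O(n^{-\alpha/4})\qquad\text{uniformly on }E .
\end{equation}
By \eqref{argphi} and Harnack's inequality, $\phi^\pm(x;c_{j,n})\to\phi^\pm(x;c_j)$
uniformly on $E$. Hence $\tilde\psi_n^\pm=\psi_n^\pm+o(1)$, and \eqref{onE} follows.
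\end{proof}

\begin{proof}[Proof of Corollary \ref{zeros}]
For a), evaluate \eqref{offE} at infinity, where its left side equals
$2\operatorname{cap}(E)^n/E_{n,\infty}(W)$. The first statement of b) follows from
\eqref{zj}. For the second, note that $\arg M^+=\arg\tilde\psi_n^+$ outside $I$, and also
near the endpoints of each gap, where $N=0$. So the two arguments have the same increment
$\pi\nu_{k,n}$ across $E_k$.
\end{proof}

\section{Proof of Theorem \ref{edge}}

The proof of \eqref{offE} did not use that $c_j$ is an interior point of $G_j$, because
$g(z,c)\to0$ locally uniformly in $z$ as $c$ tends to an endpoint.

Now let $x$ range over a compact subset of $E\setminus A$. If $c_j\in G_j$, then as before
$b$ vanishes near the endpoints of $G_j$. If $c_j\notin G_j$, then $x$ stays away from
$\overline{G_j}$. Thus $|t-x|\ge\delta$ for some fixed $\delta>0$ whenever $t\in G$ and
$b(t)\ne0$. So \eqref{last} and \eqref{rate} hold for these $x$. If $c_{j,n}$ tends to an
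endpoint $a$, the measures $\omega(c_{j,n},\cdot)$ concentrate at $a$. Then
\eqref{argphi} shows that $\phi^\pm(x;c_{j,n})\to1$ uniformly for $x\in E$ away from $a$.
This gives \eqref{onE} on compact subsets of $E\setminus A$.

Finally, let $l=2$ and $W\equiv1$, and choose $E$ so that $\omega_1(\infty)$ is
irrational. By Lemma \ref{inversion}, every $c\in G_1$ is the limit of a subsequence of
$(c_{1,n})$. By \eqref{argpsi} we have $\tilde\psi_n^+(a_2)=-\tilde\psi_n^+(a_3)=\pm1$
along this subsequence, so \eqref{rate} gives $|M_n(a_2)-M_n(a_3)|\to2$. Letting $c$ tend
to $a_2$ and taking a diagonal sequence, we find a set $\mathbb M$ along which
\[
 c_{1,n}\to a_2\qquad\text{and}\qquad|M_n(a_2)-M_n(a_3)|\to2 .
\]
But for $c_1=a_2$ we have $\psi_n=\phi(\cdot;\infty)^n$, and by \eqref{argphi}
$\psi_n^++\psi_n^-$ takes the same value at $a_2$ and $a_3$. Hence \eqref{onE} does not
hold uniformly on $E$. \qed

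\begin{thebibliography}{99}

\bibitem{BE} B. Buchecker and B. Eichinger, \emph{Scaling limits of Chebyshev polynomials
at a hard edge}, arXiv:2611.16580.

\bibitem{Che} E. W. Cheney, \emph{Introduction to Approximation Theory}, McGraw-Hill,
New York, 1966.

\bibitem{CSZ1} J. S. Christiansen, B. Simon and M. Zinchenko, \emph{Asymptotics of
Chebyshev polynomials, I: subsets of $\R$}, Invent. Math. \textbf{208} (2017), 217--245.

\bibitem{CSZ2} J. S. Christiansen, B. Simon and M. Zinchenko, \emph{Bounds for weighted
Chebyshev and residual polynomials on subsets of $\R$}, arXiv:2502.11424.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge
University Press, 2005.

\bibitem{KN} M. G. Krein and A. A. Nudelman, \emph{The Markov Moment Problem and Extremal
Problems}, Amer. Math. Soc., Providence, 1977.

\bibitem{KP} A. Kro\'o and F. Peherstorfer, \emph{Asymptotic representation of weighted
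$L_\infty$- and $L_1$-minimal polynomials}, Math. Proc. Cambridge Philos. Soc.
\textbf{144} (2008), 241--254.

\bibitem{Lub} D. S. Lubinsky, \emph{Local limits and spacing of zeros of Chebyshev
polynomials on compact subsets of $\R$}, Constr. Approx.

\bibitem{Mus} N. I. Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff,
Groningen, 1953.

\bibitem{Peh} F. Peherstorfer, \emph{Asymptotic representation of minimal polynomials on
several intervals}, arXiv:1001.0491.

\bibitem{SY} M. L. Sodin and P. M. Yuditskii, \emph{Functions that deviate least from zero
on closed subsets of the real axis}, Algebra i Analiz \textbf{4} (1992), no. 2, 1--61.

\bibitem{Wid} H. Widom, \emph{Extremal polynomials associated with a system of curves in
the complex plane}, Advances in Math. \textbf{3} (1969), 127--232.

\end{thebibliography}

\end{document}
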